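\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathbb K}\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathcal T}\newcommand{\I}{\mathcal I}\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\mf}[1]{\mathfrak{#1}}\newcommand{\vv}{\mathbf v}
\newcommand{\tM}{\tilde M}\newcommand{\tpi}{2\pi\mathrm i}
\newcommand{\tang}{\mathbf{Tang}}\newcommand{\cd}{\mathbf{CD}}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ot}{\otimes}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
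\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Universal invariants for tangles in thickened surfaces]{Virtually free coverings and universal finite type invariants for tangles in thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Each regular covering of a compact oriented surface $M$ defines a theory of finite type invariants for tangles in $M\times I$. Brochier constructed a functorial universal invariant for the finite coverings of the annulus. We decide when such an invariant exists, for every surface and every regular covering, finite or not. It exists if and only if the deck group is virtually free and the boundary curves of $M$ have finite order in it, and it can then be defined over $\Q$. For all finite coverings, and for a class of infinite ones containing the Schottky coverings, we present its target by generators and relations. The construction glues flat connections along a tree of Riemann surfaces and corrects the result by generalized Dehn twists. The obstructions show in particular that tangles in the solid torus have no functorial universal Vassiliev invariant.
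\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
The Kontsevich integral~\cite{Ko} identifies the space of knots, completed along the Vassiliev filtration, with a space of chord diagrams. Much of its usefulness comes from its compatibility with cutting a knot into tangles. Every Drinfeld associator $\Phi$ gives a functor
\[
Z_\Phi:\tang\longrightarrow\widehat{\cd}
\]
from tangles to chord diagrams which is an isomorphism on the associated graded, and $\Phi$ can be chosen rational~\cite{Dr,LM,KT}.

One would like to have the same tool in a thickened surface $M\times I$. When $M$ has boundary, there are universal Vassiliev invariants of links~\cite{AMR} and of bottom tangles~\cite{HM}. However, Bellingeri and Funar~\cite{BF} proved that in positive genus no universal Vassiliev invariant is compatible with stacking. Their argument leaves out planar surfaces. Brochier~\cite{Br} proposed to change the filtration, by choosing a normal subgroup $H$ of $\pi_1(M)$ and regarding the loops in $H$ as infinitesimal. Using the cyclotomic associators of Enriquez~\cite{En1}, he constructed a functorial universal invariant over $\Q$ when $M$ is the annulus and $H=N\Z$, $N\geq 1$.

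Most later work concerns $H=\pi_1(M)$. Humbert~\cite{Hu} treated tangles in the thickened torus, and Katz~\cite{Ka} related this to the LMO functor. Associators for closed surfaces of any genus were introduced in~\cite{Go,CIW}. Those of~\cite{Go} were constructed by Taniguchi~\cite{Ta} from the connection of~\cite{En2}, and by Enriquez--Taniguchi~\cite{ET} by gluing. For non-trivial finite coverings there are results on braids, when $M$ is a torus~\cite{CG} and when the covering has genus zero~\cite{Ma}.

We settle the existence problem for all pairs $(M,H)$. Precise definitions are in Section~\ref{sec:def}.

\begin{thm}\label{thm:main}
Let $M$ be a compact connected oriented surface, $H$ any normal subgroup of $\pi_1(M)$ and $G=\pi_1(M)/H$. The following are equivalent:
\begin{enumerate}[(a)]
\item tangles in $M\times I$ have a functorial universal $H$-finite type invariant over some field of characteristic $0$;
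\item for every rational associator $\Phi$, they have one which is defined over $\Q$ and extends $Z_\Phi$;
\item $G$ is virtually free, and every component of $\partial M$ has finite order in $G$.
\end{enumerate}
\end{thm}

Condition (c) holds whenever $G$ is finite. It also holds for many infinite coverings, for instance when $M$ bounds a handlebody with fundamental group $G$. These two families are \emph{of tree type} in the sense of Section~\ref{sec:diag}, and for such subgroups we show that the target is an explicit category $\cd_H$ of diagrams (Theorem~\ref{thm:tree}). At the other extreme, $H=1$ gives the following.

\begin{cor}
Tangles in $M\times I$ have a functorial universal Vassiliev invariant if and only if $M$ is a disc or a sphere. In particular, Brochier's theorem does not extend to $N=\infty$.
\end{cor}

Three limitations should be pointed out. When the covering is not planar, we measure degrees with weights $1$ and $2$; this changes the degree of an invariant, but not the class of finite type invariants. The rational invariant is obtained by descent from $\C$, and not by a combinatorial formula as in~\cite{Br}. Finally, we give a presentation of the target only for subgroups of tree type.

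In Section~\ref{sec:def} we reduce the problem to finding a derivation of the tangle category, and in Section~\ref{sec:diag} we define $\cd_H$. The invariant for subgroups of tree type is constructed in Section~\ref{sec:constr}. It uses a single-valued flat connection, of the kind studied for trivial $G$ by D'Hoker--Schlotterer~\cite{DS}, which we obtain by the $\partial\bar\partial$-method going back to~\cite{DGMS}. In Section~\ref{sec:twist} we pass to all virtually free quotients. For this we define on tangles an analog of the generalized Dehn twists of Kawazumi--Kuno~\cite{KK}; see~\cite{KMT} for versions on skein modules. Section~\ref{sec:obs} contains the obstructions.

\section{Definitions and first properties}\label{sec:def}
\subsection{The $H$-filtration}
Let $\kk$ be a field of characteristic $0$, $\Pi=\pi_1(M)$, and $\tM$ the covering of $M$ with deck group $G$. Fix a disc $\DD\subset M$ and a lift of it. Let $\T=\tang(M)$ be the $\kk$-linear category of framed oriented tangles in $M\times I$. Its objects are words in $\{+,-\}$ placed along a diameter of $\DD$. We write $xy$ for $x$ stacked over $y$, compose paths from left to right, and set $\tang=\tang(\DD)$.

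Let $B_n$ be the framed braid group of $M$. A braid gives a morphism of $\T$ for each orientation of its strands. The kernel $P_n$ of $B_n\to G_n:=G^n\rtimes S_n$ is the fundamental group of
\[
X_n=\{(z_i,\xi_i)_{1\le i\le n}\ :\ z_i\in\tM,\ \xi_i\in T_{z_i}\tM\setminus 0,\ Gz_i\neq Gz_j\text{ for }i\ne j\}.
\]
The lifted strands define a morphism $P_n\to H_1(\tM)^n$. Let $R\subset H_1(\tM)$ be the radical of the intersection form $\langle\ ,\,\rangle$, and $P'_n$ the preimage of $R^n$. Consider the ideals $\J\subset\I'\subset\I$ of $\T$ defined as follows:
\begin{itemize}
\item $\J$ is generated by crossing changes and framing changes, which may be taken inside $\DD\times I$;
\item $\I'$ and $\I$ are generated by the $b-1$, for $b\in P'_n$ and $b\in P_n$ respectively.
\end{itemize}
Give $\I$ the weight $1$ and $\I'$ the weight $2$, and let $\F^k$ be the sum of all their products of weight at least $k$. Then $\I^k\subset\F^k$ and $\F^{2k-1}\subset\I^k$. We write $\gr\T$ and $\widehat\T$ for the associated graded and the completion, and keep the same notation for the closures of these ideals.

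\begin{defi}
A tangle invariant is of \emph{$H$-finite type} if it vanishes on some $\F^k$. A \emph{functorial universal $H$-finite type invariant}, or \emph{universal invariant} for short, is a filtered linear functor $\T\to\widehat{\gr}\,\T$ which is the identity on objects and on the associated graded.
\end{defi}

\begin{rmk}
If $\tM$ is planar, then $\F^{2k-1}=\F^{2k}=\I^k$. For $H=1$ this is the Vassiliev filtration, and for the annulus it is the $N$-filtration of~\cite{Br}. The only difference is that we count a framing change as a singularity, following~\cite{Ye}, so that our diagrams carry no residue modulo $2$.
\end{rmk}

\subsection{Derivations}
A \emph{derivation} is a family of linear maps $E:\T(w,w')\to\widehat\T(w,w')$ satisfying the Leibniz rule. It maps $\I^k$ to $\I^{k-1}$, so it extends to $\widehat\T$. It is an \emph{Euler derivation} if it preserves $\F$ and acts by $k$ on $\gr^k\T$.

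\begin{prop}\label{prop:euler}
A universal invariant defines an Euler derivation. Conversely, if a derivation $E$ preserves $\F$ and $E-k$ is nilpotent on $\gr^k\T$ for all $k$, then its generalized eigenspaces define a universal invariant. If a universal invariant exists over $\kk$, then one exists over $\Q$.
\end{prop}
\begin{proof}
A universal invariant identifies $\widehat\T$ with $\widehat{\gr}\,\T$, on which the degree operator is a derivation. Conversely, $\T/\F^m$ is killed by a power of $\prod_{k<m}(E-k)$. The $k$th generalized eigenspace maps isomorphically onto $\gr^k\T$, and eigenvalues add under composition. For the last claim, compose an Euler derivation with a $\Q$-linear map $\kk\to\Q$ fixing $1$. The result is an Euler derivation, since the defining conditions are affine equations with rational coefficients. This is a linear form of Drinfeld's descent argument~\cite{Dr}.
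\end{proof}

\subsection{Detours}
We need a description of the completion which does not refer to the height function (compare~\cite{Ha}). A \emph{detour} on a tangle consists of a short subarc and a framed replacement arc with the same ends, such that the loop they form lies in $H$. Given $k$ disjoint detours and $\epsilon\in\{0,1\}^k$, let $L(\epsilon)$ be obtained by making the replacements for which $\epsilon_i=1$. Let $\G^k$ be spanned by the sums $\sum_\epsilon(-1)^{|\epsilon|}L(\epsilon)$.

\begin{prop}\label{prop:detour}
One has $\I^k\subset\G^k\subset\I^k+\J$ and $\G^{2k}\subset\I^k$.
\end{prop}
\begin{proof}
The group $P_n$ is generated by braids moving a single strand. Hence $\I^k$ is spanned by alternating sums over $k$ detours lying in distinct horizontal layers.

Define $\G^{r,s}$ like $\G^r$, but for tangles with $s$ double points away from the detours. Move each replacement arc by a homotopy into a layer of its own, where it becomes a braid. The resulting sum lies in $\I^{r+s}$. A crossing change occurring during the homotopy involves at most two replacement arcs, and affects only the terms in which they are present. It therefore changes the sum by an element of $\J$, which lies in $\G^{r-2,s+1}$ if $r\ge2$. This gives the second inclusion, and by induction $\G^{2k,0}\subset\I^k+\G^{0,k}\subset\I^k$.
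\end{proof}

\subsection{A presentation of the tangle category}
If the permutation of $b\in B_n$ fixes $1$, let $\Delta^k(b)$ be obtained by replacing the first strand by $k\geq 0$ parallel copies. Statements like the following one are well known, see e.g.~\cite{Hu}.

\begin{prop}\label{prop:pres}
The category $\T$ is generated by the category $\tang$ and the groups $B_n$, subject to the identification of the braids of $\DD$ in both, and to the relations
\begin{equation}\label{eq:N}\tag{N}
\Delta^{|w|}(b)\,(L\ot\id)=(L\ot\id)\,\Delta^{|w'|}(b),\qquad L\in\tang(w,w').
\end{equation}
\end{prop}
\begin{proof}
Take a tangle meeting every level in a finite set. Subdivide $I$ so that each slice of the tangle lies in vertical cylinders over finitely many disjoint discs. Carrying these discs into $\DD$ along a path of framed configurations turns the slice into a product $L_1\ot\dots\ot L_k$. This writes the tangle as a word in the generators.

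Two such paths differ by a braid on $k$ strands. The two words therefore agree as soon as the cablings of this braid commute past $L_1\ot\dots\ot L_k$. It is enough to treat one $L_i$ at a time, and after multiplying by braids of $\DD$ this is~\eqref{eq:N}. Refining the subdivision or the discs, and performing an isotopy inside the cylinders, only use relations of $\tang$. During a generic isotopy all levels remain finite, so such an isotopy is a composition of these moves.
\end{proof}

\section{$H$-chord diagrams}\label{sec:diag}
\subsection{Trees of Riemann surfaces}
A finite, possibly empty, union of disjoint simple closed curves in $M\setminus\DD$ is \emph{admissible} if the fundamental group of each complementary piece has finite image in $G$. Its preimage then cuts $\tM$ into compact pieces. We denote the dual graph of this decomposition of $\tM$ by $\Gamma$.

\begin{defi}
The subgroup $H$ is \emph{of tree type} if $\Gamma$ is a tree for some admissible multicurve.
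\end{defi}

If $G$ is finite one takes the empty multicurve, and for a handlebody one takes a complete system of meridians. In this section and the next, $\Gamma$ is a tree.

Cap off the boundary circles of the pieces of $M$ and choose complex structures. For each vertex $v$ of $\Gamma$, the interior of the corresponding piece of $\tM$ becomes a compact Riemann surface $C_v$ minus finitely many \emph{marked points}, and $G$ acts holomorphically on $\bigsqcup C_v$. An edge of $\Gamma$ gives a pair $q,\bar q$ of marked points, called a \emph{node}. Taking roots of coordinates chosen downstairs, we get coordinates $x$ at $q$ and $y$ at $\bar q$ in which $G$ acts linearly. We may assume that the two pieces are glued by $\arg y=-\arg x$. As $\Gamma$ is a tree, $R$ is spanned by the boundary circles of the pieces, and
\[
H_1(\tM)/R=V:=\textstyle\bigoplus_vH_1(C_v).
\]

For an $n$-tuple $\vv$ of vertices, let $Y_\vv=\prod_iC_{v_i}$. By a \emph{divisor} of $Y_\vv$ we mean either $\{z_i=gz_j\}$ with $i\neq j$ and $v_i=gv_j$, or $\{z_i=p\}$ with $p$ a marked point. Near any point there are coordinates in which the divisors through it are linear hyperplanes. Framed configurations outside the divisors form an open \emph{chamber} $X_\vv\subset X_n$.

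\subsection{Definition and realization}
\begin{defi}
The graded Lie algebra $\mf t_n$ has generators $a_i$ of degree $1$, linear in $a\in V$, and generators of degree $2$
\[
f_i\ \text{(central)},\qquad t_{ij}^g=t_{ji}^{g^{-1}}\quad(i\ne j,\ g\in G),\qquad u_i^p(\vv)\quad(p\in C_{v_i}\text{ marked}).
\]
For the two kinds of divisors $D$ of $Y_\vv$, set $t_D=t_{ij}^g$ and $t_D=u_i^p(\vv)$ respectively. If $S$ is a component of the intersection of $D$ with another divisor, let $t_{S,D}$ be the sum of the $t_{D'}$ with $D'\supset S$, $D'\ne D$. The relations are, for all $\vv$,
\begin{gather}
[a_i,b_j]=-\sum_g\langle a,gb\rangle\,t_{ij}^g\qquad(i\neq j),\tag{D1}\label{D1}\\
\sum_k[a^k_i,b^k_i]=\sum_pu_i^p(\vv)+\sum_{j\ne i}\ \sum_{gv_j=v_i}t_{ij}^g+\chi(C_{v_i})f_i,\tag{D2}\label{D2}\\
[t_D,H_1(D)]=0,\tag{D3}\label{D3}\\
[t_D,t_{S,D}]=0.\tag{D4}\label{D4}
\end{gather}
Here $(a^k,b^k)$ is a symplectic basis of $H_1(C_{v_i})$, and $H_1(D)\subset H_1(Y_\vv)\subset V^n$. Moreover, if $\vv'$ is obtained from $\vv$ by moving $v_j$ across a node, with $q\in C_{v_j}$ and $\bar q\in C_{v'_j}$, then for $i\neq j$
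\begin{equation}\tag{D5}\label{D5}
u_j^q(\vv)+u_j^{\bar q}(\vv')+2f_j=0,\qquad
u_i^p(\vv)+\sum_{gq=p}t^g_{ij}=u_i^p(\vv')+\sum_{g\bar q=p}t^g_{ij}.
\end{equation}
We set $U_n=U(\mf t_n)\rtimes G_n$.
\end{defi}

Filter $P_n$ by iterated commutators, giving $P_n$ the weight $1$ and $P_n'$ the weight $2$. Let $\gr P_n$ be the associated graded Lie algebra over $\kk$.

\begin{prop}\label{prop:real}
There is a surjective morphism $\rho:\mf t_n\to\gr P_n$ sending $a_i$ to a motion of $z_i$ along $a$, $f_i$ to a positive turn of $\xi_i$, and $t_D$ to a positive meridian of $D$ with constant framings.
\end{prop}
\begin{proof}
Suppose that a closed surface with standard generators $a^k,b^k$ is mapped to $Y_\vv$ transversally to the divisors, and choose generic vector fields $\xi_i$ along it. Then $\prod_k[a^k,b^k]$ is a product of conjugates of meridians and of turns, one for each intersection point and each zero, counted with signs. Applied to $a\times b$ and to $C_{v_i}$, this gives \eqref{D1} and \eqref{D2}.

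A meridian of $D$ commutes with loops parallel to $D$, whence \eqref{D3}. In a transversal slice to $S$, the orbit of scalar rotation is central in the local fundamental group and links each $D'\supset S$ once, whence \eqref{D4}. The first relation in \eqref{D5} expresses that $y=1/x$ multiplies tangent vectors by $-x^{-2}$. Both sides of the second are represented by the motion of $z_i$ around $p$ while $z_j$ lies on the curve of the node.

Finally $P_n/P_n'\ot\kk=V^n$, and $P'_n$ is normally generated by commutators, turns and meridians. So $\rho$ is onto.
\end{proof}

We define $\Delta^k$ on the generators of $\mf t_n$, and on the elements of $G_n$ whose permutation fixes $1$. The map $\Delta^0$ kills the generators carrying the index $1$ and forgets the first coordinate in the others. For $\Delta^2$, identify $Y_\vv$ with the divisor $D=\{z_1=z_2\}$ of $Y_{(v_1,\vv)}$. In degree $1$ and on $G_n$, $\Delta^2$ is the corresponding diagonal map, and for $S$ a divisor of $Y_\vv$,
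\[
\Delta^2(t_S)=t_{S,D},\qquad \Delta^2(f_1)=f_1+f_2+t_{12}^1,\qquad\Delta^2(f_i)=f_{i+1}\quad(i>1).
\]
The other $\Delta^k$ are obtained by iteration. Counting linking numbers with the divisors shows that $\rho$ takes these formulas to the cabling of braids.

Let $\cd$ be the category of chord diagrams modulo the 4T relation, a chord having degree $2$. On a word with signs $w_i$, write $t_{ij}$ for $w_iw_j$ times the chord joining the strands $i$ and $j$, and $f_i$ for one half of the isolated chord on the strand $i$.

\begin{defi}
The graded category $\cd_H$ is generated by $\cd$ and by the algebras $U_n$, with all orientations of the strands. The elements $t_{ij}$, $f_i$ and the permutations of $\cd$ are identified with $t^1_{ij}$, $f_i$ and the permutations of $U_n$. Relation~\eqref{eq:N} is imposed for $L$ in $\cd$ and $b$ any of the elements on which $\Delta^k$ was just defined.
\end{defi}

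By Propositions~\ref{prop:pres} and~\ref{prop:real}, $\rho$ and the usual realization of chord diagrams define a full functor $\rho:\cd_H\to\gr\T$ over $\Q$.

\begin{rmk}
For the annulus and $H=N\Z$ there is a single curve $\mathbb P^1$, with marked points $0$ and $\infty$. Relation \eqref{D2} eliminates $u_i^\infty$, the element $u_i^0$ is the chord to the distinguished strand of~\cite{Br}, and \eqref{D4} gives the labelled 4T and $N$T relations.
\end{rmk}

\section{Construction of the invariant for subgroups of tree type}\label{sec:constr}
In this section $\kk=\C$.
\subsection{A flat connection on each chamber}
Fix $\vv$ and Hermitian metrics on the $C_{v_i}$, and write $Y=Y_\vv$. Only a finitely generated subalgebra of $\mf t_n$ is involved in this subsection. Let $\theta=\theta'+\theta''$ be the harmonic $1$-form on $Y$, with values in $H_1(Y)\subset\mf t_n$, whose period on each cycle is the class of that cycle. Here $\theta'$ is holomorphic and $\theta''$ antiholomorphic. Relations \eqref{D1} and \eqref{D2} say that in cohomology
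\begin{equation}\label{eq:class}
[\theta\wedge\theta]=\sum_Dt_D[D]+\sum_if_i\,c_1(TC_{v_i}).
\end{equation}
The right hand side has type $(1,1)$, so $\theta'\wedge\theta'=\theta''\wedge\theta''=0$. We shall often use the following fact, valid on $Y$ and on its divisors:
\begin{equation}\label{eq:U}\tag{U}
\text{if $\psi$ is a distribution and }\ \bar\partial\partial\psi+[\theta'',\partial\psi]=0,\ \text{ then }\ \partial\psi=0.
\end{equation}
Indeed, by induction on the degree each component of $\psi$ is pluriharmonic, hence constant.

\begin{prop}\label{prop:conn}
There is a unique current of the form
\[
\alpha=\theta'+\partial\varphi,\qquad\varphi=\psi+\frac1{\tpi}\sum_if_i\log\|\xi_i\|^2,
\]
with $\psi$ a $\hat{\mf t}_n$-valued distribution on $Y$, such that for $\xi_i\neq0$
\begin{equation}\label{eq:main}
\bar\partial\alpha+[\theta'',\alpha]=\sum_Dt_D\,\delta_D.
\end{equation}
On $X_\vv$, the form $\omega=\theta''+\alpha$ is smooth and satisfies $d\omega+\omega\wedge\omega=0$.
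\end{prop}
\begin{proof}
Uniqueness follows from \eqref{eq:U}.

\emph{Existence.} We use the $\partial\bar\partial$-lemma for currents. In degree $2$ the equation is $\bar\partial\partial\psi_2=\sum t_D\delta_D+\sum f_i\,c_1(TC_{v_i})-\theta\wedge\theta$, with $c_1$ the Chern form. It is solvable by~\eqref{eq:class}. In degree $k+1\ge3$ it is
\[
\bar\partial\partial\psi_{k+1}=-[\theta'',\alpha_k]=\partial[\theta'',\psi_k].
\]
The right hand side is $\partial$-exact. It is $\bar\partial$-closed by the equation in degree $k$, because $\theta''\wedge\theta''=0$ and because $[\theta'',t_D]$ vanishes on $D$ by \eqref{D3}.

\emph{Local form.} Near a point $z^0\in Y$, choose coordinates in which the divisors through $z^0$ have linear equations $l_D$. Let $e$ be the antiholomorphic solution of $de=e\theta''$ with $e(z^0)=1$. By \eqref{D3}, $e|_D$ commutes with $t_D$. So \eqref{eq:main} becomes $\bar\partial(e\alpha e^{-1})=\sum t_D\delta_D$, that is
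\begin{equation}\label{eq:local}
e\alpha e^{-1}=\omega^0+\eta,\qquad
\omega^0=\frac1{\tpi}\Big(\sum_{D\ni z^0}t_D\,d\log l_D+\sum_if_i\,d\log\xi_i\Big),
\end{equation}
with $\eta$ a holomorphic form near $z^0$. By elliptic regularity, $\psi-\frac1{\tpi}\sum e^{-1}t_De\,\log|l_D|^2$ is smooth.

\emph{Restriction to a divisor.} Let $\nu\neq0$ be a normal vector to $D$ at a generic point, and $z(s)$ a path leaving that point with velocity $\nu$. Set
\[
\varphi_D(\nu)=\lim_{s\to0^+}\Big(\varphi(z(s))-\frac{t_D}{\tpi}\log s^2\Big),\qquad
\alpha_D=\theta'|_D+\partial\varphi_D,\qquad\omega_D=\theta''|_D+\alpha_D.
\]
Then $\varphi_D$ is the sum of $\frac1{\tpi}(t_D\log\|\nu\|^2+\sum f_i\log\|\xi_i\|^2)$ and of a distribution on $D$. Restricting \eqref{eq:local} gives
\begin{equation}\label{eq:restr}
\bar\partial\alpha_D+[\theta''|_D,\alpha_D]=\sum_St_{S,D}\,\delta_S.
\end{equation}
By \eqref{D3} and \eqref{D4}, the distribution $[t_D,\varphi_D]$ on $D$ satisfies the hypothesis of \eqref{eq:U}. Hence $[t_D,\alpha_D]=0$.

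\emph{Flatness.} On $X_\vv$ one has $d\omega+\omega\wedge\omega=\alpha\wedge\alpha$. This form comes from $Y$, as the $f_i$ are central. By \eqref{eq:local}, $e(\alpha\wedge\alpha)e^{-1}$ is a logarithmic form whose residue along $D$ is a multiple of $e[t_D,\alpha_D]e^{-1}=0$. So it is holomorphic, and the lowest non-zero component of $\alpha\wedge\alpha$, if there is one, is a holomorphic $2$-form on $Y$. On the other hand,
\[
\alpha\wedge\alpha=\partial[\psi,\theta'+\tfrac12\partial\psi].
\]
This also holds for currents, because the Leibniz rule holds for $\log|l|^2\,dl'/l'$ when $l,l'$ are equal or independent linear forms. A $\partial$-exact holomorphic form on a compact K\"ahler manifold vanishes, so $\alpha\wedge\alpha=0$.
\end{proof}

\subsection{Leading terms}
A \emph{flat section} of $\omega$ is a local solution of $dF=F\omega$ with values in $\exp\hat{\mf t}_n$.

\begin{prop}\label{prop:lead}
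There is a smooth germ $\Xi$ at $z^0$, with $\Xi(z^0)=1$, such that the flat sections of $\omega$ near $z^0$ are the products $F=F^0\Xi$, where $F^0$ is a flat section of $\omega^0$. The \emph{leading term} $F^0$ is determined by $F$. For $D\ni z^0$, the limit
\[
F_D(\nu)=\lim_{s\to0^+}F(z(s))\,s^{-t_D/\tpi}
\]
is a flat section of $\omega_D$, with leading term $(F^0)_D$.
\end{prop}
\begin{proof}
Let $\mathsf r$ be the radial vector field at $z^0$, so that $T=\omega^0(\mathsf r)$ is constant. By induction on the degree, the equation $\mathsf r(k)+[T,k]=k\,\eta(\mathsf r)$ has a unique holomorphic solution with $k(z^0)=1$, and it is group-like by uniqueness. The form $\omega^1=k(\omega^0+\eta)k^{-1}-dk\,k^{-1}$ is flat and $\omega^1(\mathsf r)=T$. By Cartan's formula, its Lie derivative along $\mathsf r$ is $-[T,\omega^1]$. Now $\omega^1$ is the sum of $\omega^0$ and of terms homogeneous of order $j>0$ under dilations. These terms are killed by the invertible operator $j+\operatorname{ad}T$. So $\omega^1=\omega^0$, and we take $\Xi=ke$.

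Along a ray, $F^0(sz)=F^0(z)s^T$. For a constant $C$, the element $s^{-T}Cs^T$ is polynomial in $\log s$ in each degree, so it tends to $1$ only if $C=1$. This shows that $F^0$ is determined by $F$, and the same argument applies to $\omega_D$. Comparing the residues of $\omega$ and $\omega^0$ shows that $\Xi|_D$ commutes with $t_D$. Hence $F_D=(F^0)_D\,\Xi|_D$, which gives the last claim.
\end{proof}

\subsection{Gluing the chambers}
Two chambers $X_\vv$ and $X_{\vv'}$ as in \eqref{D5} are separated by a wall, on which $z_j$ lies on the curve of the node. Let $D=\{z_j=q\}\subset Y_\vv$ and $D'=\{z_j=\bar q\}\subset Y_{\vv'}$. On each side, the coordinate $x$ or $y$ turns $(\nu,\xi_j)$ into a framed point of $\C^*$. The map $y=1/x$ thus identifies the domains of $\omega_D$ and $\omega_{D'}$, and this common domain is homotopy equivalent to the wall.

By the first relation of \eqref{D5}, $\varphi_D-\varphi_{D'}$ is a distribution on $D=D'$. By the second one, the two equations \eqref{eq:restr} coincide. So $\omega_D=\omega_{D'}$ by \eqref{eq:U}. We continue a flat section $F$ across the wall by the flat section $F'$ such that $F_D=F'_{D'}$.

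\begin{prop}\label{prop:glue}
This rule defines a $G_n$-equivariant local system of $\exp\hat{\mf t}_n$-torsors on $X_n$. When two points cross the same curve in the same direction, in either order, the leading term of a flat section at the node is unchanged.
\end{prop}
\begin{proof}
Equivariance follows from uniqueness in Proposition~\ref{prop:conn}. We have to check that there is no monodromy around the strata of codimension $2$, where two points, say $z_1$ and $z_2$, lie on curves. Suppose first that these curves are in different $G$-orbits. By \eqref{D5} the four adjacent chambers then have the same $\omega^0$, and by Proposition~\ref{prop:lead} crossing a wall preserves the leading term.

Otherwise we may assume that the two curves are equal. Label the four chambers by signs, and put $u_i=u_i^q(++)$ and $\tau=\sum_{gq=q}t_{12}^g$. Up to the framing terms of the other points,
\[
\tpi\,\omega^0_{++}=\sum_{i=1,2}(u_i\,d\log x_i+f_i\,d\log\xi_i)+\sum_{gq=q}t_{12}^g\,d\log(x_1-gx_2).
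\]
Relations \eqref{D5} give
\[
u_1^{\bar q}(-+)=-u_1-2f_1,\qquad u_2^q(-+)=u_2+\tau,\qquad u_i^{\bar q}(--)=-u_i-2f_i-\tau.
\]
Substituting $y_i=1/x_i$, we find that $\omega^0_{--}=\omega^0_{++}$, and that $\omega^0_{-+}$ is the limit of this form as $x_1/x_2\to0$. Keep the arguments of the $x_i$ fixed. By Proposition~\ref{prop:lead}, passing from $++$ to $-+$ replaces $F^0$ by its asymptotic form for $|x_1|\ll|x_2|$, and so does passing from $--$ to $-+$. Hence going from $++$ to $--$ through $-+$ leaves $F^0$ unchanged. The same is true through $+-$.
\end{proof}

\subsection{The main construction}
Let $z^0$ be the point where all the $z_i$ are at the centre of the chosen lift of $\DD$. There $\omega^0$ is the framed KZ connection. Let $F_n$ be the flat section whose leading term is Drinfeld's solution, asymptotic to
\[
\prod_{k\geq2}(z_k-z_1)^{(t^1_{1k}+\dots+t^1_{k-1,k})/\tpi}\ \prod_i\xi_i^{f_i/\tpi}
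\]
for $0<z_2-z_1\ll z_3-z_1\ll\cdots$. The monodromy of $F_n$ is a morphism
\[
Z_n:B_n\longrightarrow\exp(\hat{\mf t}_n)\rtimes G_n.
\]
On braids of $\DD$ it agrees with the functor $Z_{\rm KZ}$ attached to the KZ associator, all words being bracketed from the left~\cite{Dr,LM}.

\begin{prop}\label{prop:braid}
The map $Z_n$ induces an isomorphism $\gr P_n\to\mf t_n$ inverse to $\rho$. The $\Delta^k$ extend to algebra morphisms, and $Z_{n+k-1}\circ\Delta^k=\Delta^k\circ Z_n$.
\end{prop}
\begin{proof}
The morphism $Z_n$ sends a loop of class $a_i$ to $1+a_i+\cdots$, a turn to $e^{f_i}$, and a meridian to a conjugate of $e^{t_D}$. So it is filtered and $\gr Z_n\circ\rho=\id$. As $\rho$ is onto, it is an isomorphism. In particular the $\Delta^k$ are well defined, being induced by the cabling of braids.

It remains to treat $k=0$ and $k=2$. By \eqref{eq:U}, $\Delta^0\omega$ is the pull-back of the connection for $n-1$ points. This is compatible with the limits along the walls and with the sections $F_n$, which settles $k=0$.

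Let now $D=\{z_1=z_2\}$. By \eqref{eq:restr} and \eqref{eq:U}, the restriction of $\omega_D$ to $\nu=\xi_1=\xi_2$ is $\Delta^2\omega$. In each chamber, $F\mapsto F_D$ therefore identifies the pull-back of the local system under doubling with the local system induced by $\Delta^2$. These identifications can be computed on leading terms, by Proposition~\ref{prop:lead}. When a point which is not doubled crosses a curve, the leading terms at the intersection of $D$ and the wall are the same on both sides. When the doubled point crosses, they are the same by Proposition~\ref{prop:glue}. So the identifications agree across the walls. The asymptotics above show that they take $F_{n+1}$ to $\Delta^2F_n$, which settles $k=2$.
\end{proof}

\begin{thm}\label{thm:tree}
If $H$ is of tree type, then $\rho:\cd_H\to\gr\T$ is an isomorphism over $\Q$. Over $\C$, the functor $Z_{\rm KZ}$ and the $Z_n$ define a universal invariant $Z:\T\to\widehat{\cd}_H$.
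\end{thm}
\begin{proof}
With our bracketing, $Z_{\rm KZ}(L\ot\id)=Z_{\rm KZ}(L)\ot\id$. By Proposition~\ref{prop:braid}, the image of~\eqref{eq:N} then follows from the relations~\eqref{eq:N} of $\cd_H$. So $Z$ is well defined by Proposition~\ref{prop:pres}. It is filtered, and $\gr Z\circ\rho$ is the identity on generators. Since $\rho$ is full, it is an isomorphism over $\C$, hence over $\Q$.
\end{proof}

\section{Dehn twists and virtually free quotients}\label{sec:twist}
When $\Gamma$ has cycles, the previous construction yields a derivation with the wrong eigenvalues on $H_1(\tM)$. We now build enough derivations to correct it.

\subsection{Generalized Dehn twists}
Here $H$ is arbitrary. For each word of length $n$, the map $b\mapsto b-1$ on $P_n$ induces a linear map $H_1(\tM;\kk)^n\to\I/(\J+\I^2)$.

\begin{defi}
Let $\lambda\in\kk$ and let $A$ be an endomorphism of $H_1(\tM;\kk)$. A derivation $E$ has \emph{linear part} $(\lambda,A)$ if $E(\T)\subset\I$, if $(E-\lambda)(\J)\subset\F^3$, and if $E(b)\equiv(Ah_1,\dots,Ah_n)$ modulo $\J+\I^2$ for every $b\in P_n$ of class $(h_1,\dots,h_n)$.
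\end{defi}

\begin{prop}\label{prop:twist}
For every $c\in H$ there is a derivation which vanishes on $\tang$ and has linear part $(0,N_c)$, where $N_c(h)=\sum_{g\in G}\langle h,gc\rangle\,gc$.
\end{prop}
\begin{proof}
Draw $c$ as an immersed curve outside $\DD$. Remove a small disc around each double point to get a surface $M^\circ$. Glue a one-holed torus into each hole to get $M^+$, and let one branch of $c$ pass over each new handle. We obtain a simple curve $c^+\subset M^+$.

On each new torus $\Theta$ choose simple curves $a,b$ meeting once. Attach $2$-handles to $M^+\times I$ along the curves $a$ at the top and along the curves $b$ at the bottom. Each $\Theta\times I$ becomes a ball, so the result is $M\times I$. The embedding $M^+\times I\subset M\times I$ takes $c^+$ to $c$ up to homotopy. Let $H^+$ be the preimage of $H$, and
\[
\pr:\tang(M^+)\longrightarrow\T
\]
the induced map on morphism spaces. It is not a functor, but it is a map of $\tang(M^\circ)$-bimodules. It takes detours to detours. By Proposition~\ref{prop:detour} it is therefore continuous, and preserves $\I$ and $\J+\I^2$.

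The Dehn twist along $c^+$ acts on $\tang(M^+)$ and fixes $\tang$. Since $c^+\in H^+$, it is the identity modulo $\I$. It acts on $H_1(\tM^+)$ by $1\pm N_{c^+}$, and $N_{c^+}^2=0$ because the lifts of $c^+$ are disjoint. Hence it is unipotent on $\I/\I^2$, and so modulo each $\I^k$. Its logarithm, with a suitable sign, is a derivation $E^+$ which vanishes on $\tang$ and has linear part $(0,N_{c^+})$. The restriction of $\pr\circ E^+$ to $\tang(M^\circ)$ satisfies the Leibniz rule, with values in $\widehat\T$. We claim that it factors through $\T$.

The functor $\tang(M^\circ)\to\T$ is full. Its kernel is generated by the elements $d-1$, where $d$ is obtained from an identity by pushing one strand across a hole. In $M^+\times I$, this strand has been pushed across a horizontal copy of $\Theta$, which is a plumbing of two annuli with cores $a$ and $b$. Keep the plumbing square at middle height, bend the $a$-band upwards and the $b$-band downwards. Cutting at middle height gives $d=PQ$, the middle object being brought into $\DD$ by any braid.

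Let $P_0$ and $Q_0$ be obtained from $P$ and $Q$ by replacing the band by a small untwisted arch. After either replacement the surface $\Theta$ compresses to a disc, so $P_0Q=PQ_0=P_0Q_0=1$ in $\tang(M^+)$. Thus
\[
d-1=(P-P_0)(Q-Q_0).
\]
The tangles $P$ and $P_0$ become isotopic once the top $2$-handle is attached, and $Q$ and $Q_0$ once the bottom one is. Hence $\pr((P-P_0)x)=0$ and $\pr(x(Q-Q_0))=0$ for all $x$. The Leibniz rule gives $\pr(E^+(d))=0$, which proves the claim.

If $h$ is a cycle lying over $M^\circ$, then $\langle h,gc^+\rangle=\langle h,gc\rangle$. Since $c^+$ maps to $c$, the resulting derivation of $\T$ has linear part $(0,N_c)$.
\end{proof}

\subsection{Existence}
\begin{proof}[Proof of (c)$\Rightarrow$(b) in Theorem~\ref{thm:main}]
The group $G$ acts on a tree with finite stabilizers and without inversions~\cite{KPS}. The components of $\partial\tM$ have finite stabilizers, so there is an equivariant map from $\tM$ to this tree sending each of them to a vertex. Make it transverse to the midpoints of the edges. Their preimage descends to an admissible multicurve, with dual graph $\Gamma$.

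Let $H'\subset H$ be normally generated by the loops which are contained in a piece and lie in $H$. The multicurve is admissible for $H'$. The group $H'$ surjects onto the fundamental group of the new dual graph, and its generators map trivially, so $H'$ is of tree type. Theorem~\ref{thm:tree} provides an Euler derivation for $H'$ over $\C$. Composing it with the map from the $H'$-completion to the $H$-completion, we get a derivation $E'$ for $H$.

Let $X\subset H_1(\tM)$ be spanned by the boundary circles of the pieces. Then $X^\perp$ is spanned by the homology of the pieces, and it is the image of $H_1(H')$. The form is non-degenerate on $X^\perp/X$, so we have a flag
\[
R\subset X\subset X^\perp\subset H_1(\tM),\qquad H_1(\tM)/X^\perp=H_1(\Gamma).
\]
For a braid $b$, the element $E'(b)b^{-1}$ comes from the Lie algebra $\hat{\mf t}_n$ attached to $H'$. Reduction modulo $\J+\I^2$ factors through the map $\hat{\mf t}_n\to H_1(H')^n\to(X^\perp)^n$, which gives a $1$-cocycle $B_n\to(X^\perp)^n$. This cocycle vanishes on braids of $\DD$, and commutes with deleting a strand by Proposition~\ref{prop:braid}. So $E'$ has a linear part $(2,A')$. In view of the degrees of the generators of $\mf t_n$, the map $A'$ acts by $2$ on $X$, by $1$ on $X^\perp/X$ and by $0$ on $H_1(\Gamma)$.

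Orient the edges $e$ of $\Gamma$ equivariantly, and let $x_e\in X$ be the corresponding curves, so that $h\in H_1(\tM)$ maps to $\sum_e\langle h,x_e\rangle e$ in $H_1(\Gamma)$. The $\Q G$-modules $C_0(\Gamma)$ and $C_1(\Gamma)$ are projective. So is the kernel of $C_0(\Gamma)\to\Q$, since $G$ has rational cohomological dimension at most $1$. Therefore $H_1(\Gamma)$ is a direct summand of $C_1(\Gamma)$, and the projection onto it lifts to an equivariant map $e\mapsto y_e\in H_1(\tM;\Q)$. By construction
\begin{equation}\label{eq:proj}
\sum_e\langle h,x_e\rangle y_e\equiv h\pmod{X^\perp}.
\end{equation}
Set
\[
N(h)=\sum_e\big(\langle h,x_e\rangle y_e+\langle h,y_e\rangle x_e\big).
\]
There are finitely many orbits of edges, so by polarization $N$ is a linear combination of maps $N_c$. It kills $R$, maps $X^\perp$ into $X$, and is the identity on $H_1(\Gamma)$ by \eqref{eq:proj}. For $h\in X$ and any $h'$, \eqref{eq:proj} gives $\langle Nh,h'\rangle=-\langle h,h'\rangle$, so $N$ acts by $-1$ on $X/R$.

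Adding to $E'$ derivations from Proposition~\ref{prop:twist}, we obtain a derivation $E$ with linear part $(2,A)$, where $A=A'+N$. This map acts by $2$ on $R$ and is unipotent on $H_1(\tM)/R$. Hence $E$ preserves $\F$, it vanishes on $\gr^0\T$, and $E-1$ is nilpotent on $\gr^1\T$. On $\gr^2\T$, the map $E-2$ is nilpotent on the image of $\J+\I^2$ and zero on the quotient. As $\gr\T$ is generated in degrees at most $2$, Proposition~\ref{prop:euler} gives a universal invariant over $\C$. It extends $Z_{\rm KZ}$, because $E=E'$ on $\tang$.

Finally, by Le--Murakami~\cite{LM}, $Z_{\rm KZ}$ and $Z_\Phi$ are conjugate by elements of the algebras $\widehat\cd(w,w)$ with constant term $1$. After this conjugation, our Euler derivation restricts on $\tang$ to that of $Z_\Phi$. If $\Phi$ is rational, the descent of Proposition~\ref{prop:euler} does not change this restriction.
\end{proof}

\section{Obstructions}\label{sec:obs}
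Since (b)$\Rightarrow$(a) is clear, it remains to prove (a)$\Rightarrow$(c). We assume that $G$ is infinite and that $E$ is an Euler derivation. Then $M$ is aspherical and $H$ is free. If $H$ is infinite cyclic, then $M$ is a torus and (c) holds. So we assume that $H$ is trivial or non-abelian. Its Malcev Lie algebra $\mf h$ then has no non-zero $\Pi$-invariant. Let $\hat A$ be the completion of $\kk\Pi$ with respect to the kernel of $\kk\Pi\to\kk G$.

\subsection{A cocycle on the two-strand braid group}
Let $K$ be the kernel of the map from the unframed pure braid group on two strands to $\Pi\times\Pi$. Let $\bar B$ be the quotient of the unframed two-strand braid group by $[K,K]$, and $\bar P\subset\bar B$ the preimage of $H\times H$. Let $M^\circ$ be $M$ minus the second base point. The group $\Pi^\circ=\pi_1(M^\circ)$ consists of the braids whose second strand is constant, and we set $H^\circ=\ker(\Pi^\circ\to G)$. If $\sigma$ is the half twist in $\DD$ and $t$ the class of $\sigma^2$, then $K/[K,K]=\Z\Pi\cdot t$, and $(x,y)\in\Pi\times\Pi$ acts on it by $ut\mapsto xuy^{-1}t$.

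The group $H^\circ$ is the free product of $H$ and of meridians indexed by $G$. Moreover $\bar P=(H^\circ/[K,K])\rtimes H$, where $H$ acts unipotently on $H_1(H^\circ)$, so Malcev completion is exact on this split extension. The Malcev Lie algebra $\mf p$ of $\bar P$ therefore has ideals $\mf a\subset\mf f$ with
\[
\mf a=\hat A\,t,\qquad\mf p/\mf a=\mf h\oplus\mf h,\qquad\mf p/\mf f=\mf h,\qquad\mf f^{\rm ab}=H_1(H^\circ;\kk).
\]
A $1$-cocycle $c:\bar B\to\mf p$ defines, by restriction to $\bar P$, a derivation $\delta$ of $\mf p$.

\begin{prop}\label{prop:cocycle}
There are $1$-cocycles $c:\bar B\to\mf p$ and $e:\Pi\to\mf h$ such that:
\begin{enumerate}[(i)]
\item $c(\sigma)\in\mf a$, and $c(b)\equiv(e(x),e(y))$ modulo $\mf a$ if $b$ is pure with strands $x,y$;
\item $(\delta-1)(\delta-2)=0$ on $\mf p^{\rm ab}$.
\end{enumerate}
For any such $c$, the derivation $\delta$ is bijective on $\mf a$ and on $\mf f^{\rm ab}$.
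\end{prop}
\begin{proof}
Given a tangle from $++$ to $++$, erase its closed components and its framing, and choose a homotopy to a braid. Count in $\Z\Pi\cdot t$ the crossings between the two strands during the homotopy. As $M$ is aspherical, the count does not depend on the homotopy, and for two braids it is their quotient in $K/[K,K]$. Correcting the braid by this count gives a multiplicative map $L\mapsto[L]\in\bar B$. Put $\ell(L)=\log[L]$ if $[L]\in\bar P$, and $\ell(L)=0$ otherwise. The linear map $\ell:\T(++,++)\to\mf p$ commutes with conjugation by braids.

We check that $\ell$ is continuous and that $\ell(\I^2)$ vanishes in $\mf p^{\rm ab}$. Take $k$ detours in distinct layers. We may assume that they lie on the two strands and that $[L(0)]\in\bar P$. Choose a single homotopy of the tangle and of the replacement arcs, turning each $L(\epsilon)$ into a braid $b_0h_1^{\epsilon_1}b_1\cdots h_k^{\epsilon_k}b_k$ with $h_i\in\bar P$, after renumbering. Each crossing contributes, up to sign, a product of at most two of the $\epsilon_i$ with a word of the same shape in $\Pi$. Modulo the $m$th term of the lower central series, $\ell(L(\epsilon))$ is thus a polynomial in $\epsilon$ whose degree is bounded in terms of $m$ alone. Its alternating sum vanishes for large $k$, which proves continuity. For $k=2$, we can keep the two replacement arcs in their layers if they belong to different strands, and otherwise their mutual crossings are not counted. So the polynomial is affine in $\mf p^{\rm ab}$, and its alternating sum vanishes there.

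Define a cocycle on $B_2$ by $c(b)=\ell(E(b)b^{-1})$. Let $W\subset\mf p^{\rm ab}$ be spanned by the image of $P'_2$; it contains the image of $\ell(\F^2)$. In $\mf p^{\rm ab}$ we get $c(b)\equiv\log b$ modulo $W$ for $b\in P_2$. Since $\F^3\subset\I^2$, we also get $c(b)=2\log b$ for $b\in P_2'$.

Pure braids have no non-zero invariant in $\mf h\oplus\mf h$, and none in $\mf a$ since $G$ is infinite. The framing twists are central in the pure group, so $c$ kills them. Next, the composite $\Pi^\circ\to\mf p\to\mf p/\mf f=\mf h$ is a homomorphism, equivariant under pure braids. These act unipotently on $H_1(\Pi^\circ)$, so a non-zero image would span a space containing an invariant vector. Hence the composite is zero, and the same holds with the strands exchanged.

It follows that $c(K)\subset\mf a$, so $c$ kills $[K,K]$ and factors through $\bar B$. This gives (ii). Modulo $\mf a$, the restriction of $c$ to $\langle\sigma\rangle$ factors through $S_2$. Subtracting a coboundary, which does not affect (ii), we get $c(\sigma)\in\mf a$ and hence (i).

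By (i), $\delta$ preserves $\mf a$ and $\mf f$. By (ii), on each nilpotent quotient of the lower central series it is annihilated by a polynomial whose roots are positive integers. This proves the last claim.
\end{proof}

\begin{rmk}
The proof works as well if $E$ acts by $k$ on $\I^k/\I^{k+1}$, in which case $\delta=1$ on $\mf p^{\rm ab}$. So condition (c) is also necessary for the filtration by powers of $\I$.
\end{rmk}

\subsection{The deck group}
\begin{prop}
The group $G$ is virtually free.
\end{prop}
\begin{proof}
Writing $I_{\Pi^\circ}$ and $I_G$ for the augmentation ideals, consider the standard exact sequence
\[
0\to H_1(H^\circ;\kk)\to\kk G\ot_{\Pi^\circ}I_{\Pi^\circ}\to I_G\to0.
\]
Its middle term is free, since $\Pi^\circ$ is free. The cocycle $c:\Pi^\circ\to\mf f^{\rm ab}$ corresponds to a $\kk G$-linear map from the middle term to the first one, whose restriction to the first one is the automorphism $\delta$. So the sequence splits and $I_G$ is projective. By Dunwoody's theorem~\cite{Du}, a group whose augmentation ideal is projective acts on a tree with finite stabilizers. Being finitely generated, $G$ is virtually free~\cite{KPS}.
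\end{proof}

\subsection{Boundary curves}
\begin{prop}
If $M$ is not an annulus, every component of $\partial M$ has finite order in $G$.
\end{prop}
\begin{proof}
Suppose that a boundary loop $\zeta$ has infinite order in $G$, and consider the right module $\mathcal N=\hat A/(\zeta-1)\hat A$. Writing $\kk\Pi=\bigoplus_r\kk[\zeta^{\pm1}]\,r\,\kk H$, with $r$ running through $\langle\zeta\rangle\backslash G$, we see that left multiplication by $\zeta-1$ is injective on $\hat A$. We also see that $\mathcal N$ is a completed free $\kk H$-module. Moreover $\mathcal N^\Pi=0$. If $H\ne1$ this holds because $\gr\kk H$ is a tensor algebra, and if $H=1$ because $\langle\zeta\rangle$ has infinite index in $\Pi$.

Place the first base point $*$ on this boundary component, adding a collar behind it. Let $\tau\in\Pi^\circ$ move it along $\zeta$. For $y\in\Pi$, let $y_2$ move the second point along $y$ in the interior. For a suitable orientation of $\zeta$,
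\[
\tau y_2=y_2\tau,\qquad\zeta_2=\sigma\tau\sigma.
\]
Write $c(y_2)=e(y)_2+v(y)t$ with $v(y)\in\hat A$. The first relation gives
\begin{equation}\label{eq:comm}
(\Ad y_2-1)\,c(\tau)=(\zeta-1)v(y)\,t.
\end{equation}

\emph{We may assume that $e(\zeta)=0$.} The map $x\mapsto1\ot x$ on the augmentation ideal induces a map
\[
\mf f\longrightarrow\hat A\ot_{\Pi^\circ}I_{\Pi^\circ}\longrightarrow\mathcal N\ot_{\Pi^\circ}I_{\Pi^\circ}=H_1(M^\circ,*;\mathcal N).
\]
By \eqref{eq:comm}, the image $z$ of $c(\tau)$ is fixed by all the $y_2$. Pushing the puncture along a simple loop $y$ adds to $z$ the meridian of the puncture, with coefficient the twisted intersection number of $z$ and $y$ in the sense of~\cite{Tu}. The meridian is part of a basis of $\Pi^\circ$, so these intersection numbers vanish. Take for $y$ the loops of a spine of $M$ based at the puncture. Then $z$ can be pushed off the spine, so it comes from $H_1(\partial M,*;\mathcal N)$. Its boundary in $H_0(*;\mathcal N)=\mathcal N$ therefore lies in $\mathcal N(\zeta-1)$. This boundary is the class of $e(\zeta)$, so
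\[
e(\zeta)\in\hat A(\zeta-1)+(\zeta-1)\hat A.
\]
Let $\lambda:\hat A\to\mf h$ be the continuous linear map sending $h\zeta^k$ to $\log h$ for $h\in H$, and the other elements of $\Pi$ to $0$. It is the identity on $\mf h$, and satisfies $\lambda(u\zeta)=\lambda(u)$ and $\lambda(\zeta u)=\Ad\zeta\,\lambda(u)$. Hence $e(\zeta)=(\Ad\zeta-1)\beta$ for some $\beta\in\mf h$. Subtract from $c$ the coboundary of a lift of $(\beta,\beta)$. This preserves (i) and (ii), and makes $e(\zeta)=0$.

\emph{The contradiction.} Now $c(\tau)=ut$ with $u\in\hat A$, and \eqref{eq:comm} reads $u(y^{-1}-1)=(\zeta-1)v(y)$. Since $\mathcal N^\Pi=0$, we have $u=(\zeta-1)m$ for some $m$, and then $v(y)=m(y^{-1}-1)$. Let $\varepsilon:\mf a\to\kk$ be the augmentation, which is $\bar B$-invariant. It kills $c(\tau)$ and $c(\zeta_2)$. The relation $\zeta_2=\sigma\tau\sigma$ then gives $\varepsilon(\delta t)=\varepsilon(c(\sigma^2))=0$. The conjugates of $t$ span a dense subspace of $\mf a$, and $\varepsilon$ kills $[\mf p,\mf a]$. So $\varepsilon\circ\delta=0$ on $\mf a$, contradicting Proposition~\ref{prop:cocycle}.
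\end{proof}

\subsection{The solid torus}
The only remaining case is the annulus with $H=1$. Here we use three strands.

\begin{prop}
For the annulus and $H=1$ there is no Euler derivation.
\end{prop}
\begin{proof}
Lift the three base points to $\Z$ in the strip $\tM$, the deck transformation being translation by $3$. The group $G_3=\Z^3\rtimes S_3$ acts simply transitively on the set $\Omega$ of triples $m\in\Z^3$ whose entries are distinct modulo $3$.

The algebra $\T(+{+}+,+{+}+)/\J^3$ is graded by $G_3$, according to the endpoints of the lifted strands. The component of $E$ preserving this grading is again a derivation, with the same action on $\gr$. Its kernel is a homogeneous subalgebra mapping isomorphically onto the quotient by $\J$. So we get elements $s(w)$ of degree $w\in G_3$, congruent to braids modulo $\J$, with $s(ww')=s(w)s(w')$.

We apply the Kauffman bracket with parameter $-e^\hbar$ over $\kk[\hbar]/(\hbar^3)$. It takes values in the Temperley--Lieb algebras $TL_k$ with loop value $\mu=-2\cosh2\hbar$, and each crossing or framing change contributes a factor $\hbar$. For a tangle $L$, let $L_{m_1,\dots,m_k}$ be the union of the lifted strands starting at $m_1,\dots,m_k$. For $m\in\Omega$, a singular point of $L$ gives at most one singular point of $L_{m_1,m_2,m_3}$. So the three linear maps
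\[
L\mapsto\langle L_{m_1}\rangle\langle L_{m_2}\rangle\langle L_{m_3}\rangle,\qquad
L\mapsto\langle L_{m_1,m_2}\rangle\langle L_{m_3}\rangle,\qquad
L\mapsto\langle L_{m_1,m_2,m_3}\rangle
\]
vanish on $\J^3$. Evaluate them on $s(w)$. The first gives a character $\chi(w)\equiv1\pmod\hbar$, independent of $m$. Dividing the other two by $\chi(w)$, we get elements $\psi(m,mw)\in TL_2$ and $\phi(m,mw)\in TL_3$. They satisfy $\phi(m,m')\phi(m',m'')=\phi(m,m'')$, and likewise for $\psi$.

Call a step $m\to m'$ \emph{short} if no coordinate changes by more than $6$. Only finitely many $w$ occur in short steps, so the lifted strands involved have bounded diameter. Consequently, for a short step, $\psi=1$ if $m_1$ is far from $m_2$. Likewise $\phi$ equals $\psi\ot1$ or $1\ot\psi$ if $m_3$ is far to the right or far to the left of both $m_1$ and $m_2$.

By the first property, $r=\psi(m,m')$ is independent of $m$ and $m'$ as long as $m_1\ll m_2$ and $m_1'\gg m'_2$. Exchanging the labels $1$ and $2$ shows that $r=\psi(m',m)=r^{-1}$. Modulo $\hbar$, $r$ is a crossing. Therefore $r=2\mathsf e-1$, where $\mathsf e\in TL_2$ is the idempotent multiple of the cup-cap diagram.

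Now go from $m_1\ll m_2\ll m_3$ to $m_3\ll m_2\ll m_1$ by short steps, exchanging two entries at a time while the third stays far away. There are two ways to do so, and by the second property they give $r_1r_2r_1=r_2r_1r_2$ in $TL_3$. But $\mathsf e_1\mathsf e_2\mathsf e_1=\mu^{-2}\mathsf e_1$ and $\mathsf e_2\mathsf e_1\mathsf e_2=\mu^{-2}\mathsf e_2$, so
\[
r_2r_1r_2-r_1r_2r_1=(2-8\mu^{-2})(\mathsf e_1-\mathsf e_2)=8\hbar^2(\mathsf e_1-\mathsf e_2)\neq0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{DGMS}
\bibitem[AMR]{AMR} \textsc{J.~E. Andersen, J.~Mattes, N.~Reshetikhin}. Quantization of the algebra of chord diagrams. \emph{Math. Proc. Cambridge Philos. Soc.} (\textbf{1998}). 124:451--467.
\bibitem[BF]{BF} \textsc{P.~Bellingeri, L.~Funar}. Braids on surfaces and finite type invariants. \emph{C. R. Math.} (\textbf{2004}). 338:157--162.
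\bibitem[Br]{Br} \textsc{A.~Brochier}. Cyclotomic associators and finite type invariants for tangles in the solid torus. \emph{Algebr. Geom. Topol.} (\textbf{2013}). 13:3365--3409.
\bibitem[CG]{CG} \textsc{D.~Calaque, M.~Gonzalez}. On the universal ellipsitomic KZB connection. arXiv:1908.03887.
\bibitem[CIW]{CIW} \textsc{R.~Campos, N.~Idrissi, T.~Willwacher}. Configuration spaces of surfaces. arXiv:1911.12281.
\bibitem[DGMS]{DGMS} \textsc{P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan}. Real homotopy theory of K\"ahler manifolds. \emph{Invent. Math.} (\textbf{1975}). 29:245--274.
\bibitem[Dr]{Dr} \textsc{V.~G. Drinfeld}. On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline\Q/\Q)$. \emph{Leningrad Math. J.} (\textbf{1991}). 2:829--860.
\bibitem[DS]{DS} \textsc{E.~D'Hoker, O.~Schlotterer}. Single-valued flat connections in several variables on arbitrary Riemann surfaces. arXiv:2602.01461.
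\bibitem[Du]{Du} \textsc{M.~J. Dunwoody}. Accessibility and groups of cohomological dimension one. \emph{Proc. London Math. Soc.} (\textbf{1979}). 38:193--215.
\bibitem[En1]{En1} \textsc{B.~Enriquez}. Quasi-reflection algebras and cyclotomic associators. \emph{Selecta Math.} (\textbf{2008}). 13:391--463.
\bibitem[En2]{En2} \textsc{B.~Enriquez}. Flat connections on configuration spaces and formality of braid groups of surfaces. arXiv:1112.0864.
\bibitem[ET]{ET} \textsc{B.~Enriquez, T.~Taniguchi}. Gluing constructions of higher genus associators. arXiv:2612.40939.
\bibitem[Go]{Go} \textsc{M.~Gonzalez}. Surface Drinfeld torsors I: higher genus associators. arXiv:2004.07303.
\bibitem[Ha]{Ha} \textsc{K.~Habiro}. Claspers and finite type invariants of links. \emph{Geom. Topol.} (\textbf{2000}). 4:1--83.
\bibitem[HM]{HM} \textsc{K.~Habiro, G.~Massuyeau}. The Kontsevich integral for bottom tangles in handlebodies. \emph{Quantum Topol.} (\textbf{2021}). 12:593--703.
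\bibitem[Hu]{Hu} \textsc{P.~Humbert}. \emph{Int\'egrale de Kontsevich elliptique et enchev\^etrements en genre sup\'erieur}. Ph.D. thesis, Strasbourg (\textbf{2012}).
\bibitem[Ka]{Ka} \textsc{R.~Katz}. Elliptic associators and the LMO functor. arXiv:1412.7848.
\bibitem[KK]{KK} \textsc{N.~Kawazumi, Y.~Kuno}. Groupoid-theoretical methods in the mapping class groups of surfaces. arXiv:1109.6479.
\bibitem[KMT]{KMT} \textsc{Y.~Kuno, G.~Massuyeau, S.~Tsuji}. Generalized Dehn twists in low-dimensional topology. arXiv:1909.09496.
\bibitem[Ko]{Ko} \textsc{M.~Kontsevich}. Vassiliev's knot invariants. \emph{Adv. Soviet Math.} (\textbf{1993}). 16:137--150.
\bibitem[KPS]{KPS} \textsc{A.~Karrass, A.~Pietrowski, D.~Solitar}. Finite and infinite cyclic extensions of free groups. \emph{J. Austral. Math. Soc.} (\textbf{1973}). 16:458--466.
\bibitem[KT]{KT} \textsc{C.~Kassel, V.~Turaev}. Chord diagram invariants of tangles and graphs. \emph{Duke Math. J.} (\textbf{1998}). 92:497--552.
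\bibitem[LM]{LM} \textsc{T.~Q.~T. Le, J.~Murakami}. The universal Vassiliev--Kontsevich invariant for framed oriented links. \emph{Compositio Math.} (\textbf{1996}). 102:41--64.
\bibitem[Ma]{Ma} \textsc{M.~Maassarani}. Algebraic invariants of orbit configuration spaces in genus zero associated to finite groups. arXiv:2007.01352.
\bibitem[Ta]{Ta} \textsc{T.~Taniguchi}. The framed version of the universal KZB connection in higher genera. arXiv:2607.04342.
\bibitem[Tu]{Tu} \textsc{V.~G. Turaev}. Intersections of loops in two-dimensional manifolds. \emph{Mat. Sb.} (\textbf{1978}). 106:566--588.
\bibitem[Ye]{Ye} \textsc{D.~N. Yetter}. \emph{Functorial knot theory} (World Scientific, \textbf{2001}).
\end{thebibliography}
\end{document}
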